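\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\mathbb W}
\newcommand{\w}{{\bf w}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Div}{\mathop{Div}\nolimits}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\par\nobreak\smallskip\noindent}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf Quasi-invariance in path space: anticipating vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}. Let $x$ be a possibly degenerate diffusion process on a closed manifold, with symbol of constant rank. Driver's Cameron--Martin theorem, like Bell's divergence theorems for degenerate diffusions, concerns adapted vector fields on the path space of $x$. We show that adaptedness is not needed. Every section of the Cameron--Martin bundle whose coefficient has more than two Malliavin derivatives in $L^2$ is admissible. It generates a unique maximal regular flow, along which the law of $x$ obeys a Cameron--Martin formula. The flow is complete if the divergence is exponentially integrable. These results follow from a theorem on anticipating rotations and translations of Wiener space. In that theorem the threshold of two derivatives is sharp, although one derivative is known to suffice for translations alone.

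\section{Introduction}

Let $M$ be a closed manifold and let $C_o(M)$ be the space of continuous paths $[0,1]\to M$ issuing from a point $o$. Denote by $\gamma$ the law of the solution of
\begin{equation}
dx_t=\sum_i X_i(x_t)\circ dB_i+X_0(x_t)\,dt,\qquad x_0=o,
\end{equation}
where $B$ is a Euclidean Brownian motion and the vector fields are smooth. We suppose that the $X_i$, $i\ge1$, span a subbundle $E\subset TM$ of rank $n$. Ellipticity is not assumed, and $X_0$ need not lie in $E$.

In the terminology of Bell [8], a vector field $\eta$ on $C_o(M)$ is {\it admissible} if there is an integrable function $\Div(\eta)$ such that
\begin{equation}
E[\eta F]=E[F\Div(\eta)]
\end{equation}
for smooth cylindrical $F$. This is the infinitesimal form of the Cameron--Martin theorem. We ask when it can be integrated, that is, when $\eta$ generates a flow under which $\gamma$ is quasi-invariant. Since $\eta$ is defined only almost everywhere, the meaning of a flow has to be specified.

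\begin{deff}
A local flow of $\eta$ assigns measurably to almost every $x$ an open interval $T(x)\ni0$ and a continuous curve $\Phi_s(x)$, $s\in T(x)$, with $\Phi_0(x)=x$. For each dyadic $t$, the map $s\mapsto\Phi_s(x)_t$ is required to be locally absolutely continuous with derivative $\eta_t(\Phi_s(x))$. The flow is regular if, for every Borel function $g\in L^{3/2}(\gamma)$ with values in $[0,\infty]$, the function $s\mapsto g(\Phi_s(x))$ is almost surely locally integrable. It is complete if $T=\R$ almost surely.
\end{deff}

A flow is regular, for example, if the laws of the $\Phi_s$ have densities bounded in $L^3$, locally uniformly in $s$. The same definitions will be used on Wiener space.

To each path $h$ in the Euclidean Cameron--Martin space $H$ there corresponds an adapted admissible vector field $\eta^h$. For Riemannian Brownian motion, $\eta^h_t$ is the parallel translate of $h_t$ along $x$. In that case Driver [16] constructed the quasi-invariant flow, and Hsu [24] and Enchev and Stroock [19] extended his theorem to all $h\in H$. For degenerate diffusions, admissible fields were constructed by Elworthy, Le Jan and Li [18] and by Bell [8]. Quasi-invariance was deduced from admissibility in the elliptic case in [9], and was proved for foliations in [7]. Flows of more general adapted fields are studied in [11], [22] and [25].

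The spaces $\{\eta^h(x):h\in H\}$ form the {\it Cameron--Martin bundle} of $\gamma$. A general section is
$$\eta^Z(x)=\eta^{Z(x)}(x),\qquad Z:C_o(M)\to H.$$
Most natural sections, gradients among them, are anticipating. In the hypoelliptic setting, moreover, adapted translations cannot in general produce a prescribed variation of the endpoint [5].

On flat Wiener space, flows of anticipating $H$-valued fields were constructed by Cruzeiro [13]. Ambrosio and Figalli [3] showed that one Sobolev derivative and an exponentially integrable divergence suffice. These theorems do not apply to $\eta^Z$. In the presence of curvature, its lift to Wiener space contains an infinitesimal rotation, so it is a tangent process in the sense of [14] and is not $H$-valued. For the same reason the flow does not preserve the Cameron--Martin bundle, and the bound on the deformation required in [4] is not available. To our knowledge, no counterpart of Cruzeiro's theorem has been proved even for Brownian motion on a sphere.

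We prove one for every diffusion (1.1). Suppose that $Z$ has more than two Malliavin derivatives in $L^2$, as a function of the antidevelopment of $x$. Then $\eta^Z$ is admissible and has a unique maximal regular flow. If $\exp(\lambda|\Div(\eta^Z)|)$ is integrable for some $\lambda>0$, the flow is complete and
$$
E\Big[f(\Phi_s)\exp\Big(-\int_0^s\Div(\eta^Z)\circ\Phi_\sigma\,d\sigma\Big)\Big]=E[f].
$$
Neither continuity of $Z$ nor exponential integrability of its derivatives is assumed.

As in [8], we lift the problem to Wiener space. The main new tool is a pointwise inequality. It says that a Wiener functional with more than two derivatives is Lipschitz, with a square integrable constant, under all rotations of the noise that are controlled in the sense of rough paths. The exceptional set does not depend on the rotation, so the rotation may anticipate in an arbitrary way.

For translations such an inequality is due to Ambrosio, Bru\'e and Trevisan [1]. The use of pointwise inequalities to prove uniqueness of flows comes from Crippa and De Lellis [12] and Caravenna and Crippa [10], and maximal regular flows were introduced in finite dimensions in [2]. We also use Driver's description of a flow by a rotation and a drift [16], and the rough path treatment of his equation by Lyons and Qian [27] and Bailleul [6].

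The article is arranged as follows. Section 2 describes the lifts and collects the facts we need about rough paths and the continuity equation. The main results are in Section 3. Theorem 3.1 is the pointwise inequality, Theorem 3.2 constructs the flow on Wiener space, and Theorem 3.4 transfers it to $C_o(M)$. Section 4 shows that Theorem 3.2 fails below two derivatives.

\section{Background material}

\sub{2.A Lifts and their divergence}
Let $\mu$ be Wiener measure on $\Omega=C_0(\R^n)$, and let $H$ be the Cameron--Martin space of $\R^m$. We write $D$ for the Malliavin derivative, $\delta$ for its adjoint, and $\D^{k,q}(K)$ for the Sobolev spaces of functionals with values in a separable Hilbert space $K$. For real $k$,
$$\|F\|_{k,2}^2=\sum_N(1+N)^k\|F_N\|_2^2,$$
where $F_N$ is the component of $F$ in the $N$th chaos. We use Meyer's inequality $\|\delta u\|_q\le C\|u\|_{1,q}$, $1<q<\infty$, which also holds for Hilbert-valued integrands; see [28]. Repeated indices are summed.

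\begin{deff}
A lifting system is a family of equations, indexed by $h\in H$,
\begin{equation}
\begin{aligned}
dy&=Y_i(y)\circ dw_i+Y_0(y)\,dt,\\
d\zeta&=L_i(y)\zeta\circ dw_i+\big(L_0(y)\zeta+K_0(y)\dot h\big)dt,\\
dr&=\big(A(y)\zeta\big)\circ dw+\big(A_0(y)\zeta+K_1(y)\dot h\big)dt,
\end{aligned}
\end{equation}
with $y_0$ fixed and $\zeta_0=0$, $r_0=0$. Here $y$ and $\zeta$ take values in Euclidean spaces and $r$ in $\R^n$. The coefficients are smooth and bounded with all their derivatives, and $A(y)$ is a linear map into $so(n)$.
\end{deff}

The lifts in equations (3.1) and (3.7) of [8] have this form, as do those of Driver. The solution $r=r^h$ is linear in $h$. For $Z:\Omega\to H$ we define a vector field on $\Omega$ by
$$\xi(w)=r^h(w)\big|_{h=Z(w)}.$$
For cylindrical $F$, let $\partial_hF$ be the derivative of $F$ in the direction $r^h$. Regarding $\partial F$ as an element of $H$, we have $\xi F=\langle\partial F,Z\rangle$.

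\begin{lem}
(i) The operator $\partial$ extends continuously from $\D^{2,12}$ to $L^6(H)$.

\noindent(ii) If $Z\in\D^{2,2}(H)$, then $\xi$ is admissible and $\Div(\xi)\in L^q$ for all $q<2$.
\end{lem}

\pf In It\^o form $dr^h=a^h\,dw+c^h\,dt$. Here $a^h=A(y)\zeta$ and $c^h=\tilde A_0(y)\zeta+K_1(y)\dot h$, with $\tilde A_0$ smooth and bounded. Solve for $\zeta$ by variation of constants and regard $\zeta_t$ as a linear functional of $h$. The usual estimates for SDEs show that $\sup_t(|\zeta_t|+|D\zeta_t|+|Dy_t|)$ has all moments, the norms being Hilbert--Schmidt. For cylindrical $F$,
\begin{equation}
\partial_hF=\delta\big((a^h)^TDF\big)+\int_0^1D_tF\cdot c^h_t\,dt.
\end{equation}
Indeed, the correction in the product rule for $\delta$ pairs the Hessian of $F$ with a skew-symmetric form, and so vanishes. The inequalities of Meyer and H\"older give (i).

Let $(h_j)$ be an orthonormal basis of $H$. By (2.2), $E[\xi F]=E\int D_tF\cdot u_t\,dt$, where
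$$u_t=\sum_j a^{h_j}_tD_t\langle Z,h_j\rangle+c^h_t\big|_{h=Z}.$$
By H\"older's inequality $u\in\D^{1,q}$ for $q<2$. Thus $\Div(\xi)=\delta u$. \eop

\sub{2.B Rough paths}
Put $\alpha=2/5$. For an interval $I=[t,t']$ we write $w_I=w_{t'}-w_t$. A rough path $\w=(w_I,\W_I)$ will always be weakly geometric. We denote by $\|\w\|$ the sum of the $5/2$-variation norm of the first component and the $5/4$-variation norm of the second. The same norm is applied to differences.

The system (2.1) can be solved along any rough path. Along the Stratonovich lift of $w$ this gives a version of the stochastic solution, and we use that version. Put
$$
V(\w,h)_I=\Big(r^h_I,\ \int_I(r^h-r^h_t)\otimes dw+\int_I(w-w_t)\otimes dr^h\Big).
$$
Lyons' continuity theorem states that the solution of a rough differential equation with $C_b^\infty$ coefficients, together with its iterated integrals, depends on the driver in a Lipschitz manner on bounded sets [21, Ch.~10]. The same is true of the solution as a controlled path, in H\"older norms [20, Ch.~8]. The theorem applies to (2.1) after a cut-off, because the equation for $\zeta$ is linear and its solution is bounded on bounded sets of drivers. By linearity in $h$, on bounded sets of rough paths,
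\begin{equation}
\|V(\w,h)\|\le C|h|,\qquad \|V(\w,h)-V(\tilde\w,h)\|\le C|h|\,\|\w-\tilde\w\|.
\end{equation}

We need a space of controlled paths, in the sense of Gubinelli [23], that accommodates Cameron--Martin drifts. For $0\le\phi\in L^2[0,1]$ put $\omega_\phi(I)=\int_I(1+\phi)$. Given an $\alpha$-H\"older rough path $\w$, let ${\cal D}_\w$ be the space of pairs $(q,q')$, with $q$ matrix-valued, for which
$$
|q'_I|\le c\,\omega_\phi(I)^\alpha,\qquad |q_I-q'_tw_I|\le c\,\omega_\phi(I)^{2\alpha}\qquad\hbox{for all }I=[t,t'],
$$
for some $c$ and some weight with $\|\phi\|_2\le1$. The norm is $|q_0|+|q'_0|+\inf c$. Averaging the weights, and using the concavity of $x^\alpha$ and $x^{2\alpha}$, proves the triangle inequality for finite and for countable sums. Hence ${\cal D}_\w$ is a Banach space. For $\tilde w\in\Omega$ define
$$
d(\w,\tilde w)=\inf\Big\{\|O-\one\|_{{\cal D}_\w}+\|b\|_{L^2}:\ \tilde w=\int_0^\cdot O\,d\w+\int_0^\cdot b\,dt,\ \ O_t\in O(n)\Big\},
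$$
where $\one$ is the identity matrix and $\inf\emptyset=\infty$.

\begin{lem}
Let $\w^s$, for $s$ near $0$, be rough paths with bounded $\alpha$-H\"older norms such that, for all $I$,
\begin{equation}
\w^s_I=\w^0_I+\int_0^sV(\w^\sigma,z_\sigma)_I\,d\sigma,
\end{equation}
where $z$ is an integrable $H$-valued function. Let $(\tilde\w^s,\tilde z)$ be another such pair, with $\tilde\w^0=\w^0$. Then there is a constant $C$ such that, for all sufficiently small $|s|$,
$$d(\w^s,\tilde w^s)\le C\Big|\int_0^s|z_\sigma-\tilde z_\sigma|\,d\sigma\Big|.$$
\end{lem}

\pf Write $\w=\w^0$ and ${\cal B}={\cal D}_\w\times L^2$. For $U=(O,b)\in{\cal B}$, let $\Theta(U)$ be the rough path formed by the controlled path $\int O\,d\w+\int b\,dt$ and its iterated integrals. Solve (2.1) along $\Theta(U)$. The path $a=A(y)\zeta$ is controlled by $\Theta(U)$, hence by $\w$. Put
$${\cal V}(U,h)=\big(aO,\ ab+A_0(y)\zeta+K_1(y)\dot h\big)\in{\cal B}.$$

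This is linear in $h$. We claim that it is bounded and Lipschitz in $U$ on bounded sets, uniformly for $|h|=1$. Let $U,\tilde U$ be at distance $\varepsilon$. Let $\phi$ be the sum of nearly optimal weights for $O$, $\tilde O$ and $O-\tilde O$, and of the functions $|b|$, $|\tilde b|$, $|b-\tilde b|/\varepsilon$ and $|\dot h|$. Its $L^2$ norm is bounded. Take $\int_0^t(1+\phi)$ as a new time variable.

In the new time $\w$ is $\alpha$-H\"older, and $O,\tilde O$ are controlled in the usual H\"older sense, at distance at most $C\varepsilon$. The paths $t$, $h$, $\int b$ and $\int\tilde b$ are $1$-Lipschitz, and $\int(b-\tilde b)$ is $\varepsilon$-Lipschitz. The H\"older estimates for integrals, products, compositions and differential equations [20, Chs.~4, 7, 8] now bound the controlled norms of $aO$ by $C$ and of $aO-\tilde a\tilde O$ by $C\varepsilon$. Returning to the original time proves the claim for the first component. The second component needs only the uniform bounds on $(y,\zeta)$ and on its variation.

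Consequently the equation $U_s=(\one,0)+\int_0^s{\cal V}(U_\sigma,z_\sigma)d\sigma$ and its analogue with $\tilde z$ have solutions for small $|s|$. By Gronwall's lemma,
$$\|U_s-\tilde U_s\|\le C\Big|\int_0^s|z_\sigma-\tilde z_\sigma|\,d\sigma\Big|.$$
The matrices $O,\tilde O$ stay orthogonal, since $a$ is skew-symmetric. The first component of $\Theta$ is a bounded linear map and the second is a bounded quadratic map. The path associated with ${\cal V}(U,h)$ is $r^h$, by associativity of rough integration. Therefore $\Theta(U_s)$ solves (2.4). By (2.3) and Gronwall's lemma, $\Theta(U_s)=\w^s$. Likewise $\Theta(\tilde U_s)=\tilde\w^s$.

Suppressing $s$ in $U_s$ and $\tilde U_s$, we obtain
$$\tilde w^s=\int\tilde OO^T\,d\w^s+\int(\tilde b-\tilde OO^Tb)\,dt.$$
Finally, $|w^s_I-O_tw_I|\le C\omega_\phi(I)^{2\alpha}$ for a suitable weight. Thus $(q,q')\mapsto(q,q'O^T)$ is bounded from ${\cal D}_\w$ to ${\cal D}_{\w^s}$. Applying this to $q=(\tilde O-O)O^T$ gives $d(\w^s,\tilde w^s)\le C\|U_s-\tilde U_s\|$. \eop

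\sub{2.C The superposition principle}
The following is the stationary case of [4, Theorem 7.1].

\begin{thm}
Let $\nu$ be a Borel probability on $\R^\infty$, and let $(b_i)$ be Borel functions in $L^1(\nu)$. Suppose that $\int b_i\,\partial_iF\,d\nu=0$ for all cylindrical $F$ of class $C^1_b$. Then on every bounded time interval there is a process $X_s$ in $\R^\infty$, with law $\nu$ at each time, whose coordinates are absolutely continuous and satisfy $\dot X^i_s=b_i(X_s)$ for almost every $s$.
\end{thm}

\section{Flows of anticipating vector fields}

\sub{3.A A pointwise Lipschitz inequality}
From now on $\w$ denotes the Stratonovich lift of $w$.

\begin{thm}
Let $k>2$ and $R>0$, and let $F$ be a Borel version of an element of $\D^{k,2}(K)$. There is a Borel function $g_R:\Omega\to[0,\infty]$, with $\|g_R\|_2\le C(n,k,R)\|F\|_{k,2}$, such that
\begin{equation}
|F(\tilde w)-F(w)|\le d(\w,\tilde w)\big(g_R(w)+g_R(\tilde w)\big)
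\end{equation}
whenever the three quantities on the right are finite and the $\alpha$-H\"older constant of $w$ is at most $R$.
\end{thm}

\pf Suppose first that $F=f((w_J)_J)$, where $J$ runs over the dyadic intervals of one generation and $f$ is a polynomial of degree at most $N$, $N\ge1$. We extend $F$ holomorphically to complex linear changes of the noise, and then estimate the extension pointwise.

\smallskip
\noindent{\it Step 1: complex martingales.} Put $f^*(u)=E f(u+(w_J)_J)$. For complex vectors $u_J$ and complex symmetric matrices $C_J$, define
$${\cal H}_f(u,C)=\exp\Big(-\frac12\sum_JC_J^{ij}\frac{\partial^2}{\partial u_J^i\partial u_J^j}\Big)f^*(u).$$
This is a polynomial in $(u,C)$, and it equals $f(u)$ when $C_J=|J|\one$ for all $J$.

Let $\mathsf M$ be a continuous martingale in $\C^n$ with $d\langle \mathsf M,\overline{\mathsf M}\rangle\le\kappa\one\,dt$, where $\kappa\ge1$. Let ${\cal H}_f(t)$ be the value of ${\cal H}_f$ at the increments of $\mathsf M$ and $\langle\mathsf M,\mathsf M\rangle$ over the intervals $J\cap[0,t]$. Writing $J(\sigma)$ for the interval that contains $\sigma$, It\^o's formula gives
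$${\cal H}_f(t)=E[F]+\int_0^t{\cal H}_{\nabla_{J(\sigma)}f}(\sigma)\cdot d\mathsf M_\sigma.$$
Hence
$$E|{\cal H}_f(t)|^2\le|E[F]|^2+\kappa\int_0^tE|{\cal H}_{\nabla_{J(\sigma)}f}(\sigma)|^2d\sigma,$$
with equality when $\mathsf M=w$ and $\kappa=1$. By induction on the degree, the left side is at most $\kappa^N$ times its value for $\mathsf M=w$. In particular
\begin{equation}
E|{\cal H}_f(1)|^2\le\kappa^N\|F\|_2^2.
\end{equation}

\noindent{\it Step 2: a holomorphic family.} For a dyadic interval $I$ of length $2^{-\ell}$ with left endpoint $t_I$, define adapted processes
$$e_{I,0}(t)=2^{-\ell/10}1_I(t),\qquad e_{I,j}(t)=2^{-\ell/10}1_I(t)\big[\,|I|^{-\alpha}(w^j_t-w^j_{t_I})\big]_R\quad(1\le j\le n),$$
where $[\,\cdot\,]_R$ is truncation to $[-R,R]$. Fix $L$. Let $\theta$ be the complex vector made up of matrices $\theta_{I,j}\in\C^{n\times n}$, for $0\le\ell\le L$, and of vectors $\theta_J\in\C^n$. Put
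$$Q=\one+\frac1N\sum_{I,j}\theta_{I,j}e_{I,j},$$
$$P_L(\theta)={\cal H}_f\Big(\Big(\int_JQ\,dw+\frac{|J|^{1/2}}N\theta_J\Big)_J,\ \Big(\int_JQQ^Tdt\Big)_J\Big).$$
The It\^o integrals of the $e_{I,j}$ are fixed once and for all. Thus $P_L$ is a holomorphic polynomial in $\theta$ with coefficients depending on $w$, and $P_L(0)=F(w)$.

Give $\theta$ the standard complex Gaussian law and put $G_L(w)^2=E_\theta|P_L(\theta)|^2$. We may realize $|J|^{1/2}\theta_J$ as the increments of an independent complex Brownian motion $\beta$, for which $\langle\beta,\beta\rangle=0$. Condition on the $\theta_{I,j}$ and apply (3.2) to $d\mathsf M=Q\,dw+d\beta/N$. We may take
$$\kappa=\Big(1+\frac{S+1}N\Big)^2,\qquad S=(1+nR)\sum_{\ell\le L}2^{-\ell/10}m_\ell,$$
where $m_\ell$ is the largest of the $|\theta_{I,j}|$ in generation $\ell$. Since $Ee^{\lambda m_\ell}\le C_\lambda2^\ell$ for every $\lambda$, H\"older's inequality bounds $Ee^{2S}$ independently of $L$. By Fatou's lemma, $G=\liminf_LG_L$ satisfies
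$$\|G\|_2\le C(n,R)\|F\|_2.$$
The monomials in $\theta$ are orthogonal. The Cauchy--Schwarz inequality therefore gives Bargmann's classical bound
\begin{equation}
|P_L(\theta)-P_L(0)|^2\le\big(e^{|\theta|^2}-1\big)G_L(w)^2\qquad\hbox{for {\it every} }\theta.
\end{equation}

\noindent{\it Step 3: expansion of a controlled rotation.} Let $w$ have H\"older constant at most $R$, so that the truncations are inactive. Outside a fixed null set, the It\^o integrals of the $e_{I,j}$ over dyadic intervals are then given by the usual formulas in $w$ and $\W$.

Let $\tilde w=\int O\,d\w+\int b\,dt$, with $O$ orthogonal. Put $q=O-\one$, and suppose that $\|q\|_{{\cal D}_\w}+\|b\|_2<\varepsilon$, with weight $\phi$. On each interval $I$ of generation $\ell$ put
$$q^\ell(t)=q_{t_I}+q'_{t_I}(w_t-w_{t_I}).$$
Then $q^\ell\to q$ uniformly. Let $I^-$ and $I$ be the left and right halves of an interval of generation $\ell-1$. The difference $q^\ell-q^{\ell-1}$ vanishes on $I^-$, and on $I$ it equals
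$$\big(q_{I^-}-q'_{t_{I^-}}w_{I^-}\big)+q'_{I^-}(w_t-w_{t_I}).$$
Its coefficients with respect to the $e_{I,j}$ are thus at most $C\varepsilon2^{\ell/10}\omega_\phi(I^-)^{2\alpha}$. Now $\omega_\phi([0,1])\le2$ and $\omega_\phi(I)\le2|I|^{1/2}$, so the sum of $\omega_\phi(I)^{4\alpha}$ over generation $\ell$ is at most $4\cdot2^{-3\ell/10}$. It follows that we can choose the $\theta_{I,j}$ so that
$$Q=\one+q^L,\qquad\sum|\theta_{I,j}|^2\le CN^2\varepsilon^2\sum_\ell2^{-\ell/10}.$$
Let ${\rm tr}\,q'$ be the vector $\sum_j(q'e_j)e_j$, where $(e_j)$ is the standard basis of $\R^n$, and take
$$\theta_J=N|J|^{-1/2}\int_J\big(b+\tfrac12{\rm tr}\,q'\big)dt.$$
Then $|\theta|\le C_0N\varepsilon$, with $C_0$ depending only on $n$.

For large $L$, the integral $\int_JQ\,dw$ is the compensated Riemann sum for $\int_JO\,d\w$, with $\W_I$ replaced by $\W_I-\frac12|I|\one$. The choice of $\theta_J$ cancels this correction in the limit. So the first argument of ${\cal H}_f$ tends to $(\tilde w_J)_J$ as $L\to\infty$. The second tends to $(|J|\one)_J$, because $O$ is orthogonal. Therefore $P_L(\theta)\to F(\tilde w)$.

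If $C_0N\varepsilon\le1$, then (3.3) gives $|F(\tilde w)-F(w)|\le2C_0N\varepsilon G(w)$. Otherwise we use the triangle inequality. In both cases (3.1) holds with $g_R=2C_0N(G+|F|)$, and $\|g_R\|_2\le CN\|F\|_2$.

\smallskip
\noindent{\it Step 4: the general case.} Group the chaos expansion of $F$ into dyadic blocks. Write each block as a rapidly convergent series of polynomials of the above kind. Since $k>2$, we obtain $F=\sum F^{(i)}$, where $F^{(i)}$ has degree at most $N_i$ and
$$\sum_iN_i\|F^{(i)}\|_2\le C_k\|F\|_{k,2}.$$
Add the inequalities for the $F^{(i)}$. Set $g_R=\infty$ on the exceptional sets and wherever the series fails to converge to $F$. \eop

\sub{3.B The flow on Wiener space}
Given a regular local flow $\Phi$ of $\xi$, write
$$J_s=\exp\int_0^s\Div(\xi)\circ\Phi_\sigma\,d\sigma.$$

\begin{thm}
Consider any lifting system, and let $Z\in\D^{k,2}(H)$ with $k>2$. Then the admissible vector field $\xi$ has the following properties.

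\noindent(i) It has a regular local flow $\Phi$ of which every regular local flow is almost surely a restriction. Moreover $\Phi_{s'}\circ\Phi_s=\Phi_{s+s'}$ wherever the left side is defined.

\noindent(ii) For every $s\in\R$ and every Borel function $f\ge0$,
\begin{equation}
E\big[f(\Phi_s)J_s^{-1};\ s\in T\big]=E\big[f;\ -s\in T\big].
\end{equation}
(iii) If $E\exp(\lambda|\Div(\xi)|)<\infty$ for some $\lambda>0$, then $\Phi$ is complete. In this case the $\Phi_s$ form a group under which $\mu$ is quasi-invariant.
\end{thm}

We begin with uniqueness, which holds for individual curves. By recording values at dyadic times, regard $\Omega$ as a Borel subset of $\R^\infty$, and put $\xi=0$ outside $\Omega$. An {\it integral curve} is a map $s\mapsto w^s$ from an open interval to $\R^\infty$ whose coordinates $w^s_t$ are locally absolutely continuous with derivative $\xi_t(w^s)$.

\begin{lem}
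There is a Borel function $g\in L^{3/2}(\mu)$ on $\R^\infty$, with $|\Div(\xi)|\le g\le\infty$, that has the following property. Call an integral curve good if $g(w^s)$ is locally integrable in $s$. Then every good curve is a continuous curve in $\Omega$, and two good curves that agree at one time agree on their common interval.
\end{lem}

\pf By the Garsia--Rodemich--Rumsey lemma [21, App.~A], the $\alpha$-H\"older norm of $\w$ is bounded in terms of
$${\cal N}=\iint_{t<t'}\frac{|w_{[t,t']}|^{40}+|\W_{[t,t']}|^{20}}{(t'-t)^{19}}\,dt\,dt'.$$
Let ${\cal G}$ be the countable family consisting of ${\cal N}$ and the components of $\W_I$, for $I$ with dyadic endpoints. Each $G\in{\cal G}$ has a finite chaos expansion. Choose polynomials $G_j$ in the dyadic values of $w$ with $\sum_j\|G_j-G\|_{2,12}<\infty$.

Applying Lemma 2.2(i) to trapezoidal sums shows that $\partial_h\W_I$ is almost surely the second component of $V(\w,h)_I$. Both sides are continuous and linear in $h$, so the null set can be chosen independently of $h$.

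The following countably many functions belong to $L^{3/2}$:
$$|Z|,\qquad|Z|\sum_j|\partial(G_j-G)|\quad(G\in{\cal G}),\qquad g_R\quad(R=1,2,\dots),$$
where $g_R$ is given by Theorem 3.1 for $F=Z$. Let $g$ be $|\Div(\xi)|$ plus a sum of these functions with sufficiently small positive coefficients. Set $g=\infty$ outside a Borel subset of $\Omega$ of full measure on which $G_j\to G$ for all $G\in{\cal G}$ and the almost sure statements above hold.

Let $w^s$ be good, and restrict $s$ to a compact interval. The chain rule applies to $G_j(w^s)$. The derivatives converge in $L^1(ds)$ to $\langle\partial G,Z\rangle(w^s)$, and the functions converge for almost every $s$. Hence $G_j(w^s)$ converges for {\it every} $s$, to an absolutely continuous function. These limits define $\W^s_I$, which depends only on the point $w^s$.

Taking $G={\cal N}$ gives a uniform $\alpha$-H\"older bound on $\w^s=(w^s,\W^s)$ for almost every $s$. By continuity in $s$, this bound and the algebraic identities of a rough path hold at dyadic times for all $s$. Thus $\w^s$ extends to a rough path on $[0,1]$, and $s\mapsto w^s$ is continuous in $\Omega$. Equation (2.4) holds with $z_s=Z(w^s)$, first for dyadic endpoints and then for all $I$ by (2.3).

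Suppose that two good curves agree at a time which we may call $0$. Then $\w^0=\tilde\w^0$. Theorem 3.1 and Lemma 2.3 give, for almost every small $s$,
$$|z_s-\tilde z_s|\le C\big(g(w^s)+g(\tilde w^s)\big)\Big|\int_0^s|z_\sigma-\tilde z_\sigma|\,d\sigma\Big|.$$
By Gronwall's lemma $z=\tilde z$ near $0$, and so $w^s=\tilde w^s$ near $0$. The set of times at which the curves agree is therefore open and closed. \eop

\sub{3.C Existence and computation of the density}
{\it Proof of Theorem 3.2}. Let $\Omega_0$ be the set of points that lie on a good curve. For $w\in\Omega_0$, let $\Phi_s(w)$, $s\in T(w)$, be the maximal good curve with $\Phi_0(w)=w$. Lemma 3.3 gives the group law. The graph of $\Phi$ is analytic, being a countable union of projections of Borel sets of curves, so $\Phi$ is universally measurable. Almost every curve of a regular local flow is good, and is therefore part of a curve of $\Phi$.

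\smallskip
\noindent{\it Step 1: existence.} On $\Omega\times(0,\pi)$, with the probability $\nu=\mu\otimes dv/\pi$, consider the equations
\begin{equation}
\dot w=(\cos v)\,\xi(w),\qquad\dot v=(\sin v)\Div(\xi)(w).
\end{equation}
Integration by parts in $w$ and in $v$ shows that this field has zero divergence. For each $L$, Theorem 2.4 provides a solution $(w^s,v^s)$, $|s|\le L$, with law $\nu$ at every time. Almost surely $g(w^s)$ is integrable, and consequently $v^s$ never reaches $0$.

On an interval where $v^s<\pi/2$, introduce the time $d\tau=\cos v^s\,ds$ and put $u=\sin v$. In this time $w$ is a good curve, and $du/d\tau=u\Div(\xi)$. In particular $\mu(\Omega_0)=1$.

\smallskip
\noindent{\it Step 2: the density.} On $\Omega_0\times(0,1)$ define the local flow
$$\Psi_\tau(w,u)=\big(\Phi_\tau(w),\,uJ_\tau(w)\big),$$
run as long as $\tau\in T(w)$ and the second coordinate stays below $1$. Put $c(w,u)=\sqrt{1-u^2}$, and let $\hat\Psi_s$ be the time change of $\Psi$ given by $d\tau=c\,ds$.

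On each component of $\{s:v^s<\pi/2\}$ the process of Step 1 follows $\hat\Psi$. At an endpoint of the component inside $(-L,L)$ we have $u\to1$, so the orbit of $\hat\Psi$ ends there too. For $|s|<L$, the following events therefore coincide almost surely:
\begin{itemize}
\item $v<\pi/2$ at all times between $0$ and $s$;
\item $v^0<\pi/2$ and the state at time $0$ is in the domain of $\hat\Psi_s$;
\item $v^s<\pi/2$ and the state at time $s$ is in the domain of $\hat\Psi_{-s}$.
\end{itemize}
The marginals are constant and $L$ is arbitrary. Hence every partial bijection $\hat\Psi_s$ preserves $d\mu\,dv=c^{-1}d\mu\,du$.

It follows that the involution $(p,s)\mapsto(\hat\Psi_sp,-s)$ preserves $c^{-1}d\mu\,du\,ds$. It also preserves the function $c(p)c(\hat\Psi_sp)$. The product of this function and this measure is $d\mu\,du\,d\tau$. Thus $\Psi_\tau$ preserves $d\mu\,du$ for almost every $\tau$. Any nonzero $\tau$ is a sum of two such values of the same sign, so the statement holds for every $\tau$.

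Apply this invariance to $\varepsilon^{-1}f(w)1_{\{u<\varepsilon\}}$ and let $\varepsilon\downarrow0$. If $\tau\in T(w)$, then $(w,u)$ is in the domain of $\Psi_\tau$ for all small $u$. Monotone convergence gives (3.4). Since $J_s$ is continuous in $s$, (3.4) and Fubini's theorem show that every function in $L^1(\mu)$ is almost surely locally integrable along $\Phi$. Thus $\Phi$ is regular, and (i) and (ii) are proved.

\smallskip
\noindent{\it Step 3: completeness.} Put $T_+=\sup T$. Suppose that $T_+(w)<\infty$ and that $J_s(w)$ is bounded on $[0,T_+)$. For all small $u$, the $\hat\Psi$-orbit of $(w,u)$ then ends in finite time with its second coordinate bounded away from $1$. By Step 2 such $w$ form a null set. Hence, almost surely on $\{T_+<\infty\}$,
\begin{equation}
\int_0^{T_+}|\Div(\xi)|\circ\Phi_\sigma\,d\sigma=\infty.
\end{equation}
Let $\Lambda=E\exp(\lambda|\Div(\xi)|)$ and
$$\ell_s=\min\Big(j,\ \int_0^{s\wedge T_+}|\Div(\xi)|\circ\Phi_\sigma\,d\sigma\Big).$$
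As long as $s<T_+$ and $\ell_s<j$, we have $e^{-\ell_s}\le J_s^{-1}$. The inequality $x\le e^x$ then yields
$$\lambda|\Div(\xi)|\circ\Phi_s\le\ell_s+J_s^{-1}\exp\big(\lambda|\Div(\xi)|\circ\Phi_s\big).$$
By (3.4), $\lambda E\ell_s\le\int_0^s(E\ell_\sigma+\Lambda)d\sigma$, so that $E\ell_s\le\Lambda(e^{s/\lambda}-1)$. Letting $j\to\infty$ and using (3.6), we obtain $T_+=\infty$ almost surely. Negative times are treated by replacing $Z$ with $-Z$. \eop

\sub{3.D The flow on $C_o(M)$}
We return to the diffusion (1.1). Give $E$ the metric induced by the $X_i$, and choose any metric connection on $E$, for instance the Le Jan--Watanabe connection [18]. Let $O(E)$ be the orthonormal frame bundle, with projection $\pi$, connection form $\varpi$ and standard horizontal fields $Y_1,\dots,Y_n$.

The operator $\frac12\sum Y_i^2$ projects to an operator on $M$ with the same symbol as the generator of (1.1). Let $Y_0$ be the horizontal lift of the vector field by which the generator exceeds this operator. If $y$ solves the first equation in (2.1), with $\pi(y_0)=o$, then $x=\pi(y)$ has law $\gamma$.

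Conversely, $y$ is the horizontal lift of $x$, and $dw=y^{-1}(\circ\,dx-\pi_*Y_0\,dt)$. The It\^o map ${\cal I}:w\mapsto x$ is thus an isomorphism of measure spaces, whose inverse is the antidevelopment.

Embed $O(E)$ in a Euclidean space, take $m=n$, and let $\zeta$ be the variation of $y$ produced by the variation
$$dr=\dot h\,dt-\varpi_y(\zeta)\circ dw$$
of $w$. The linearized equation for $\zeta$ and this equation form a lifting system. Define $\eta^h=\pi_*\zeta$, so that $\partial_hx_t=\eta^h_t$. These fields span the Bismut tangent spaces of [18]. For Riemannian Brownian motion and the Levi-Civita connection, $\eta^h_t=y_th_t$.

\begin{thm}
Let $Z:C_o(M)\to H$ satisfy $Z\circ{\cal I}\in\D^{k,2}(H)$ for some $k>2$. Then $\eta^Z$ is admissible, and assertions (i)--(iii) of Theorem 3.2 hold for $\eta^Z$ and $\gamma$, up to null sets.
\end{thm}

\pf Let $\xi$ correspond to $Z\circ{\cal I}$, and let $\Phi$ be its flow. By Lemma 2.2, $\eta^Z$ is admissible and $\Div(\eta^Z)=\Div(\xi)\circ{\cal I}^{-1}$.

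Embed $M$ in a Euclidean space. The components of $x_t$ lie in $\D^{2,12}$, and $\xi x_t=\eta^Z_t$. Approximate them by polynomials, as in the proof of Lemma 3.3. Almost surely $x_t(\Phi_sw)$ then agrees, for almost every $s$, with an absolutely continuous function whose derivative is $\eta^Z_t$. Define ${\cal I}$ by the rough differential equation. Then ${\cal I}(\Phi_sw)$ is continuous in $s$, by (2.4) and Lyons' theorem, so the agreement holds for all $s$. Thus ${\cal I}\circ\Phi_s\circ{\cal I}^{-1}$ is a regular local flow of $\eta^Z$, and it inherits the group law, (ii) and (iii).

For uniqueness, note that $(y,w)$ solves an It\^o equation
$$d(y,w)=\sigma(y)\,dx+\sigma_0(y)\,dt$$
with $C_b^\infty$ coefficients. The Euler approximations $w_t^{(j)}$ are smooth cylindrical functions of $x$. By the standard Burkholder and Gronwall estimates, they converge to $w_t$ in every $L^q$ and are bounded in every $\D^{3,q}$. They therefore converge in $\D^{2,12}$. Pass to a subsequence that converges summably for each dyadic $t$.

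Let $x^s$ be a regular local flow of $\eta^Z$. The argument of Lemma 3.3 shows that, almost surely, $w^s_t=\lim_jw^{(j)}_t(x^s)$ exists for all $s$ and defines an integral curve of $\xi$. This curve equals ${\cal I}^{-1}(x^s)$ for $s=0$ and for almost every $s$. By regularity it is good, so $w^s=\Phi_s(w^0)$. Hence $x^s={\cal I}(\Phi_sw^0)$ for almost every $s$, and for all $s$ by continuity. \eop

\noindent{\bf Remarks}

\noindent1. For Riemannian Brownian motion and constant $Z$, Theorem 3.4 gives the theorem of Driver and Hsu. An anticipating example is $Z=\varphi\big(\int_0^1l\cdot dw\big)h$, with $l\in L^2$ and $\varphi\in C_b^\infty$. This need not be a continuous function of the rough path. Its divergence is $\varphi\int c^h\cdot dw-\varphi'\int l\cdot dr^h$. Here $c^h$ is bounded in $L^2[0,1]$ and $\sup_t|a^h_t|$ has a Gaussian tail, so the flow is complete.

\smallskip
\noindent2. If $\eta^Z_1=0$, the flow fixes the endpoint. For each $s$, formula (3.4) then holds under almost every bridge measure of $x$.

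\smallskip
\noindent3. Constant rank is needed for uniqueness on path space. On the torus, let $x^1=w^1$ and $x^2=\int\sin(w^1)\,dw^2$, which satisfies H\"ormander's condition. Replace $w^1$ by $w^1+sh$, keeping fixed either $w^2$ or the Brownian motion $\int{\rm sgn}\sin(w^1)\,dw^2$. For $h\ne0$ this gives two different regular quasi-invariant flows, both generated by $\big(h,\int h\cos(w^1)\,dw^2\big)$.

\section{Vector fields with fewer than two derivatives}

Take $n=2$ and $m=1$, identify $\R^2$ with $\C$, and consider the lifting system $\zeta=h$, $dr=ih_t\,dw$. The construction below uses alternating shears on increasingly fine scales, in the spirit of [15] and [17].

\begin{thm}
For this system there is a $Z$ belonging to $\D^{k,2}(H)$ for every $k<2$ such that $\Div(\xi)=0$, but $\xi$ has no complete flow consisting of invertible measure-preserving transformations.
\end{thm}

\pf Choose disjoint closed intervals $I_0,I_1,I_2\subset(0,1)$, and $h_0,h_1,h_2\in H$ with $h_p=1$ on $I_p$ and $h_p=0$ on the other two intervals. The rotations
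$$R_\vartheta w=\int_0^\cdot e^{i\vartheta_ph_p(t)}dw_t,\qquad\vartheta\in\R^3,$$
preserve $\mu$. Call normalized increments of $w$ over a fixed family of disjoint subintervals {\it modes}. They are independent standard complex Gaussians. Take one mode $\chi$ in $I_0$ and infinitely many in each of $I_1$ and $I_2$. A function of the latter modes has {\it charge} $(\kappa_1,\kappa_2)$ if $R_\vartheta$ multiplies it by $e^{i(\kappa_1\vartheta_1+\kappa_2\vartheta_2)}$. The charges give an orthogonal decomposition of the square integrable functions of these modes.

Let $p(j)\in\{1,2\}$ alternate with $j$. For $j\ge10$, let $G_j$ be a sum of the $2^j$th powers of finitely many modes in $I_{p(j+1)}$, normalized in $L^2$. Use different modes for different $j$. Then $G_j$ lies in the chaos of order $2^j$, and it has charge $2^j$ in the direction $p(j+1)$. By the central limit theorem, we can take so many modes that
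$$\mu(|G_j|<1/j)\le2j^{-2}.$$

For $j\ge11$, choose smooth bumps $\varphi_j$ of integral one, supported in consecutive disjoint subintervals of $(1,2)$ of length comparable to $j^{-2}$. Let $\psi\in C_c^\infty(0,\infty)$ equal $1$ on $[1,2]$. Put
$$Z=h_0+\sum_{j\ge11}\varepsilon_j\,\psi(|\chi|)\,\varphi_j(\arg\chi)\,({\rm Re}\,G_j)\,h_{p(j)},\qquad\varepsilon_j=j^42^{-j}.$$
For $k\le2$, the $j$th term has $\D^{k,2}$ norm at most $Cj^{10}2^{-j}2^{jk/2}$. This is summable when $k<2$. Each coefficient is invariant under the rotation that it multiplies, so $\Div(\xi)=0$.

Suppose that $\Phi$ is a flow of the stated kind. Almost surely $Z(\Phi_sw)$ is locally integrable in $s$. Given this function, $\Phi_sw$ solves a linear ordinary differential equation in $\Omega$, so it has the form $R_{\vartheta(s)}w$. In particular $\chi$ rotates at unit speed. On the event
$${\cal E}=\{1\le|\chi|\le2,\ 0<\arg\chi<1\},$$
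the bumps act one after another. Thus on ${\cal E}$ we have $\Phi_2=\lim_j\Phi^{(j)}$, where
$$\Phi^{(j)}=R_{(2,0,0)}S_j\cdots S_{11}$$
and $S_j$ is the rotation in direction $p(j)$ through the angle $\varepsilon_j{\rm Re}\,G_j$.

All these maps take ${\cal E}$ to the same sector and preserve measure. Their composition operators are unitary and converge strongly. The limit is unitary because $\Phi_2$ is invertible, so the inverses also converge strongly. Since $\chi$ is independent of the other modes, it follows that
$$f_j=G_{10}\circ S_{11}^{-1}\circ\cdots\circ S_j^{-1}$$
converges in $L^2(\mu)$. We show that it cannot.

The function $f_{j-1}$ does not depend on the modes in $G_j$. To obtain $f_j$, we multiply its component of charge $\kappa$ by
$$e^{-i\kappa_{p(j)}\varepsilon_j{\rm Re}\,G_j}=\sum_{l\in{\bf Z}}(-i)^l{\cal J}_l\big(\kappa_{p(j)}\varepsilon_j|G_j|\big)e^{il\arg G_j},$$
where ${\cal J}_l$ is the Bessel function. By independence, the resulting terms are mutually orthogonal as $\kappa$ and $l$ vary. The $l$th term adds $l2^j$ to $\kappa_{p(j+1)}$. So at most one value of $l$ leads to $|\kappa_{p(j+1)}|<2^{j-1}$.

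If $|\kappa_{p(j)}|\ge2^{j-2}$, the bound $|{\cal J}_l(x)|\le|x|^{-1/3}$ of [26] shows that this value of $l$ carries at most a fraction
$$\mu(|G_j|<1/j)+(j^3/4)^{-2/3}\le5j^{-2}$$
of the squared norm of the component. Now $f_{10}=G_{10}$ has charge $2^{10}$ in direction $p(11)$, and $\sum_{j\ge11}5j^{-2}<1/2$. By induction, for every $j$, at least half the squared norm of the unit vector $f_j$ lies on charges of size at least $2^{j-1}$. This is incompatible with convergence in $L^2$. \eop

\noindent{\bf Remark}. Theorem 4.1 shows that the exponent in Theorem 3.2 cannot be lowered below $2$ for the class of all lifting systems. We do not decide the case $k=2$, nor the best exponent for the system attached to a particular manifold.

\end{document}
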